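\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
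\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Deformations of Picard sheaves]{Deformations of Picard sheaves in every degree and every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D20, 14F08}


\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field of any characteristic. Let $\cM_\xi$ be the moduli space of stable bundles of rank $n\ge2$ with determinant $\xi$ of degree $d$, where $n$ and $d$ need not be coprime. For a line bundle $L$ of degree zero, we compute in all cases the space of infinitesimal deformations of the Picard sheaf $\cW_\xi(L)$, which may be twisted and need not be locally free. This space is zero if $d\le n(g-1)+1$, or if $g=n=2$ and $d$ is even. In every other case it is $H^1(X,\cO_X)$. If $n$ and $d$ are coprime and $d\ge n(g-1)+2$, the Jacobian of $X$ is, as a polarised variety, a connected component of the moduli scheme of semistable sheaves on $\cM_\xi$. The main step is to show that the Fourier--Mukai functor from $X$ to the stack of semistable bundles is always fully faithful.
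\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field $k$, and let $J$ be its Jacobian. The spaces of sections of the line bundles of a fixed large degree form the Picard bundle on $J$, whose deformations were determined by Kempf \cite{ke} and Mukai \cite{mu}. The same construction can be made on the moduli space $\cM_\xi$ of stable bundles of rank $n\ge2$ with determinant $\xi$ of degree $d$. It attaches to each $L\in J$ a sheaf $\cW_\xi(L)$ whose fibre at a general point $V$ is $H^0(X,V\otimes L)$.

Biswas, Brambila-Paz and Newstead \cite{bbn1}, following work of Balaji and Vishwanath \cite{bv} in rank two, proved that the space of infinitesimal deformations of $\cW_\xi(L)$ is $H^1(X,\cO_X)$. They deduced that $J$ is a connected component of a moduli space of sheaves on $\cM_\xi$. Their hypotheses are:
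\begin{enumerate}
\item $g\ge3$, and $(g,n)$ is not $(3,2)$, $(3,3)$ or $(4,2)$;
\item $k=\mathbb C$;
\item $n$ and $d$ are coprime;
\item $d>n(2g-2)$.
\end{enumerate}
In \cite{bbn2,bbn4} they replaced $L$ by a bundle of higher rank, under the corresponding hypotheses. Later Narasimhan \cite{na}, Fonarev and Kuznetsov \cite{fk}, and Belmans and Mukhopadhyay \cite{bm} showed in many cases that the universal bundle embeds $D^b(X)$ in $D^b(\cM_\xi)$. Lee and Moon \cite{lm} proved this assuming only (2) and (3). Their theorem removes hypothesis (1), and to our knowledge it is the strongest result so far.

In this paper we remove the other three hypotheses and find the exact range in which the deformation theorem holds.

Let $\fB_\xi$ be the stack of rank $n$ bundles on $X$ whose determinant is isomorphic to $\xi$. Let $\fM_\xi^s\subset\fM_\xi$ be the open substacks of stable and of semistable bundles, and let $\cU$ be the tautological bundle on $X\times\fB_\xi$. For a vector bundle $E$ on $X$ put
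$$
\cW_\xi(E)=p_*(\cU\otimes p_X^*E),
$$
where $p$ and $p_X$ are the projections. The map $\fM^s_\xi\to\cM_\xi$ is a $\Gm$-gerbe, so $\cW_\xi(E)$ defines a twisted sheaf on $\cM_\xi$. Unless another space is indicated, $\Ext$ groups between these sheaves are taken on $\fM_\xi^s$. If $n$ and $d$ are coprime, a universal bundle $\cU_\xi$ trivialises the gerbe, and we recover the usual sheaves and $\Ext$ groups on the variety $\cM_\xi$. Whenever $\cW_\xi(E)$ is locally free, its endomorphism bundle descends to $\cM_\xi$, and $\Ext^1(\cW_\xi(E),\cW_\xi(E))=H^1(\cM_\xi,End(\cW_\xi(E)))$.

Put $r=d-n(g-1)$. If $r\ge0$, this is the rank of $\cW_\xi(L)$. We call the case $g=n=2$, $d$ even, \emph{exceptional}. Our first main result is

\medskip
{\bf Theorem \ref{main}.}
{\em Let $L\in J$. If $r\ge2$ and we are not in the exceptional case, then $\cW_\xi(L)$ is simple, it determines $L$, and the infinitesimal deformation map
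$$
H^1(X,\cO_X)\lra\Ext^1(\cW_\xi(L),\cW_\xi(L))
$$
is an isomorphism. In all other cases $\Ext^1(\cW_\xi(L),\cW_\xi(L))=0$.}
\medskip

Theorem \ref{higher} is the analogue for bundles $E$ of any rank whose slopes exceed $2g-2-d/n$. Remark \ref{sharp} shows that in higher rank this bound cannot be relaxed.

When $n$ and $d$ are coprime, $\cM_\xi$ is projective. We then write $\cN$ for the moduli scheme of Gieseker semistable sheaves on $\cM_\xi$ with the Hilbert polynomial of $\cW_\xi(\cO_X)$.

\medskip
{\bf Theorem \ref{component}.}
{\em If $(n,d)=1$ and $r\ge2$, then $L\mapsto\cW_\xi(L)$ is an isomorphism of $J$ onto a connected component of the scheme $\cN$. It takes the determinant line bundle to a positive multiple of the principal polarisation.}
\medskip

Both theorems rest on the following one, which has no exceptions.

\medskip
{\bf Theorem \ref{ff}.}
{\em For all $g\ge2$, $n\ge2$ and $d$, and in every characteristic, the functor $D^b(X)\to D^b(\fM_\xi)$ with kernel $\cU$ is fully faithful.}
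\medskip

We use the Hecke transformation of Narasimhan and Ramanan \cite{nr} as in \cite[\S3]{bbn1}, but on the whole stack $\fB_\xi$ and with a moving point. There it is a projective bundle in both directions, so no codimension estimate is needed. We then discard the unstable bundles by a weight argument in the manner of Teleman \cite{te2} and Halpern-Leistner \cite{hl}, in a form that works in any characteristic. Arguments of this kind also appear in \cite{lm} and, for the stack of rank two bundles, in \cite{xy}. Over $\mathbb C$, the cohomology of evaluation bundles on the whole stack was computed by Teleman \cite{te1}. Two further steps lead from Theorem \ref{ff} to Theorem \ref{main}: removing the strictly semistable bundles, and passing from the derived direct image to the sheaf $\cW_\xi(L)$.

We make no statement about a global moduli space when $(n,d)\ne1$, and we do not study the stability of $\cW_\xi(E)$ for $E$ of higher rank.

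\smallskip
{\it Notation and assumptions.} Throughout, $g\ge2$ and $n\ge2$, while $d$ and the characteristic of $k$ are arbitrary. The precise definition of $\fB_\xi$ is the fibre over $\xi$ of the determinant map from the stack of rank $n$ bundles to the scheme $\Pic(X)$. This map is smooth in every characteristic, because $\tr:End(V)\to\cO_X$ is surjective. So $\fB_\xi$ is smooth, with cotangent space
\begin{equation}\label{cot}
H^0(X,End(V)\otimes K_X)\,/\,H^0(X,K_X)\cdot{\rm Id}
\end{equation}
at $V$. It is also irreducible (see \cite{ho1}). Codimensions are measured in $\fB_\xi$ unless stated otherwise. The derived dual is written ${}^\vee$. For $E\in D^b(X)$ we put
$$
\Phi(E)=Rp_*(\cU\otimes p_X^*E),
$$
and we use the same symbol for its restrictions to open substacks.

\section{Extensions between Picard sheaves}

Let $\cU_1$ and $\cU_2$ be the two pullbacks of $\cU$ to $X\times X\times\fM_\xi$. Let $q$ be the projection to $X\times X$, and let $\Delta\subset X\times X$ be the diagonal. The next proposition will be proved in Section \ref{hecke}.

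\begin{propn}\label{kernel}
We have $R\Gamma(\fM_\xi,\cO)=k$ and
$$
Rq_*(\cU_1\otimes\cU_2^*)\otimes(\cO_X\boxtimes K_X)\cong\cO_\Delta[-1].
$$
\end{propn}

\begin{thm}\label{ff}
The functor $\Phi:D^b(X)\to D^b(\fM_\xi)$ is fully faithful.
\end{thm}

\begin{proof}
Relative duality gives $\Phi(E)^\vee\cong Rp_*(\cU^*\otimes p_X^*(E^\vee\otimes K_X))[1]$. By the K\"unneth and projection formulae,
$$
\Hom(\Phi(E),\Phi(E'))\cong H^1\bigl(X\times X,\,(E'\boxtimes(E^\vee\otimes K_X))\otimes Rq_*(\cU_1\otimes\cU_2^*)\bigr).
$$
Proposition \ref{kernel} therefore gives an isomorphism
$$
\tau:\Hom(\Phi(E),\Phi(E'))\lra\Hom(E,E'),
$$
natural in $E$ and $E'$. Put $c_E=\tau({\rm Id}_{\Phi(E)})$. By naturality, every $u:E\to E'$ satisfies
\begin{equation}\label{nat}
\tau(\Phi(u))=u\circ c_E=c_{E'}\circ u.
\end{equation}
So it is enough to prove that each $c_E$ is invertible.

If $E$ is a shifted line bundle, then $\Phi(E)\ne0$ because $\tau$ is bijective. Hence $c_E$ is a nonzero scalar. A coherent sheaf is generated by images of line bundles. Thus, if $E$ is a shifted coherent sheaf, \eqref{nat} shows that $c_E$ is a surjective endomorphism, hence an automorphism. Every object of $D^b(X)$ is a direct sum of shifted sheaves, and $c_E$ respects direct sums by \eqref{nat}.
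\end{proof}

We now compare $\Phi(L)$ with the sheaf $\cW_\xi(L)$. On an affine smooth chart of $\fB_\xi$, the complex $\Phi(L)$ is represented by a map of vector bundles
\begin{equation}\label{two}
\delta:A\lra B,\qquad \rk A-\rk B=r,
\end{equation}
placed in degrees $0$ and $1$. In particular $\cW_\xi(L)=\ker\delta$ is reflexive. Let $D(L)\subset\fB_\xi$ be the closed subset where $H^1(X,V\otimes L)\ne0$, that is, where $\delta$ is not surjective.

The following estimate is known over $\mathbb C$ for stable bundles \cite[Lemma 4.1]{bbn3}.

\begin{lemma}\label{bn}
For every $L\in J$, the locus where $H^0(X,V\otimes L)\ne0$ has codimension at least $1-r$, and $D(L)$ has codimension at least $1+r$.
\end{lemma}

\begin{proof}
The substitution $V\mapsto V^*\otimes K_X$ and Serre duality reduce the second assertion to the first. Changing $\xi$, we may assume that $L=\cO_X$.

Over a chart $S$, let $\Sigma\subset\PP(A)$ be the zero scheme of the map $\cO(-1)\to B$ induced by $\delta$. Its points correspond to pairs $(V,[s])$ with $0\ne s\in H^0(X,V)$. At such a point, the cokernel of the derivative of the defining equations is the cokernel of cup product with $s$, viewed as a map from the tangent space of $\fB_\xi$ to $H^1(X,V)$. The transpose of this map sends $t\in H^0(X,V^*\otimes K_X)$ to the class of $s\otimes t$ in \eqref{cot}. If $t\ne0$, then $s\otimes t$ has generic rank $1<n$, so it is not scalar. Hence the derivative is surjective, and $\Sigma$ is empty or of dimension $\dim S+r-1$.
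\end{proof}

Let $\mathcal L$ be a Poincar\'e bundle on $X\times J$, trivial on $\{x\}\times J$ for some $x\in X$. Let $\widetilde\cW$ be the direct image of $\mathcal L\otimes\cU$ on $J\times\fB_\xi$.

\begin{coro}\label{flat}
If $r\ge1$, then $\widetilde\cW$ is flat over $J$ and its formation commutes with base change on $J$. Its fibre over $L$ is $\cW_\xi(L)$, which has rank $r$.
\end{coro}

\begin{proof}
Choose a presentation \eqref{two} locally on $J\times\fB_\xi$, and extend $\delta$ to its Buchsbaum--Rim complex $\cdots\to A\to B$. This complex is a resolution of the cokernel whenever the maximal minors of $\delta$ generate an ideal of depth at least $r+1$ \cite[Theorem A2.10]{ei}. By Lemma \ref{bn}, this holds on every fibre over $J$. The local criterion of flatness shows that ${\rm coker}\,\delta$ is flat over $J$. So the image and the kernel of $\delta$ are flat and commute with base change.
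\end{proof}

For $r\ge1$ we thus have an infinitesimal deformation map
$$
\kappa:H^1(X,\cO_X)=\Ext^1(L,L)\lra\Ext^1(\cW_\xi(L),\cW_\xi(L)).
$$
Away from $D(L)$ we have $\cW_\xi(L)=\Phi(L)$, and there $\kappa$ is the map induced by $\Phi$.

We shall use the following form of Hartogs' theorem (see \cite[Theorem 3.8]{ha}). Let $Z$ be a closed subset of codimension at least $c$ in a smooth stack. Let $\cH$ be a complex which, locally near each point of $Z$, is a finite complex of vector bundles in degrees $\ge a$. Then
\begin{equation}\label{hartogs}
H^i_Z(\cH)=0\qquad\text{for }i<c+a.
\end{equation}
So restriction to the complement of $Z$ is bijective on $H^0$ and injective on $H^1$ if $c+a\ge2$. It is bijective on both if $c+a\ge3$.

The strictly semistable locus can have codimension $2$, so \eqref{hartogs} does not always allow us to remove it. The next proposition will be proved in Section \ref{strict}.

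\begin{propn}\label{stable}
Suppose that we are not in the exceptional case. Let $E_1$, $E_2$ be vector bundles on $X$ such that either
\begin{itemize}
\item[(a)] $\mu_{\min}(E_i)+d/n>2g-2$ for $i=1,2$, or
\item[(b)] $E_1,E_2\in J$ and $r\ge2$.
\end{itemize}
Put $\cH=\Phi(E_1)^\vee\otimes\Phi(E_2)$. Then $H^i(\fM_\xi,\cH)\to H^i(\fM_\xi^s,\cH)$ is bijective for $i=0,1$.
\end{propn}

\begin{thm}\label{higher}
Outside the exceptional case, let $E_1$, $E_2$ satisfy condition {\rm(a)}. Then the sheaves $\cW_\xi(E_i)$ are locally free on $\fM_\xi$, and the natural map
$$
\Ext^i(E_1,E_2)\lra H^i(\cM_\xi,\,\cW_\xi(E_1)^*\otimes\cW_\xi(E_2))
$$
is an isomorphism for $i=0,1$.
\end{thm}

\begin{proof}
If $V$ is semistable of slope $d/n$, then
$$
H^1(X,V\otimes E_i)^*=\Hom(E_i,V^*\otimes K_X)=0.
$$
So $\Phi(E_i)=\cW_\xi(E_i)$ is a vector bundle on $\fM_\xi$. Now apply Theorem \ref{ff} and Proposition \ref{stable}.
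\end{proof}

\begin{thm}\label{main}
Let $L\in J$. If $r\ge2$ and we are not in the exceptional case, then $\cW_\xi(L)$ is simple, it determines $L$, and $\kappa$ is an isomorphism. In all other cases $\Ext^1(\cW_\xi(L),\cW_\xi(L))=0$.
\end{thm}

\begin{proof}
Write $\cW=\cW_\xi(L)$. Suppose first that $r\ge2$ and that we are not in the exceptional case. Take $L'\in J$ and put
$$
\cH=\Phi(L)^\vee\otimes\Phi(L'),\qquad \fM^\circ=\fM^s_\xi\setminus(D(L)\cup D(L')).
$$
By Theorem \ref{ff} and Proposition \ref{stable},
\begin{equation}\label{ext}
\Ext^i(L,L')\cong H^i(\fM_\xi^s,\cH)\qquad(i=0,1).
\end{equation}
Locally $\cH$ is a complex of vector bundles in degrees $-1,0,1$. We apply \eqref{hartogs} with $a=-1$ and $c=r+1$. It shows that the map
\begin{equation}\label{res}
\Ext^i(L,L')\lra H^i(\fM^\circ,\cH)
\end{equation}
is bijective for $i=0$, injective for $i=1$, and bijective for $i=1$ if $r\ge3$.

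The Picard sheaves are reflexive, so $H^0(\fM^\circ,\cH)=\Hom(\cW,\cW_\xi(L'))$. Hence $\cW$ is simple and determines $L$.

Now let $L'=L$. For $i=1$, the map \eqref{res} is the composite
$$
H^1(X,\cO_X)\stackrel{\kappa}{\lra}\Ext^1(\cW,\cW)\stackrel{\rho}{\lra}H^1(\fM^\circ,End(\cW)),
$$
where $\rho$ is restriction. So $\kappa$ is injective. An extension of $\cW$ by $\cW$ is reflexive, so a splitting over $\fM^\circ$ extends to $\fM_\xi^s$. Thus $\rho$ is injective too. If $r\ge3$, then $\rho\kappa$ is bijective, and therefore so is $\kappa$.

If $r=2$, consider $\cS=\Phi(L)^\vee$. This is a sheaf, locally the cokernel of the injective map $\delta^*:B^*\to A^*$. It has homological dimension at most $1$ and is locally free outside codimension $3$, so it is reflexive. Since its rank is $2$,
$$
\cW=\cS^*\cong\cS\otimes(\det\cS)^{-1}.
$$
Consequently $\Ext^1(\cW,\cW)\cong\Ext^1(\cS,\cS)\cong H^1(\fM_\xi^s,\cH)$. This space has dimension $g$ by \eqref{ext}, so the injective map $\kappa$ is bijective.

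We turn to the other cases. If $r\le0$, the torsion-free sheaf $\cW$ vanishes generically by Lemma \ref{bn}, so it is zero. If $r=1$, then $(n,d)=1$ and $\cW$ is a line bundle. Hence $\Ext^1(\cW,\cW)=H^1(\fM_\xi,\cO)=0$ by Proposition \ref{kernel}.

Finally, let $g=n=2$ and let $d\ge4$ be even. A stable bundle of rank $2$ and degree $d$ has no nonzero map to $K_X$, so $\cW$ is locally free on $\fM_\xi^s$. The moduli space of semistable bundles is a locally factorial projective threefold with Picard group $\mathbb Z$ \cite{ho2}. The strictly semistable points form a surface in it, which is therefore an ample divisor. So $\cM_\xi$ is affine and $H^1(\cM_\xi,End(\cW))=0$.
\end{proof}

\begin{rem}\label{sharp}
The strict inequality in Theorem \ref{higher} is needed, even for stable bundles. Let $(n,d)=1$ and $\dim\cM_\xi\ge4$. Fix $V_0\in\cM_\xi$, and put $E=V_0^*\otimes K_X$ and $\cW=\cW_\xi(E)$. Then $\mu(E)+d/n=2g-2$, and we claim that
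$$
\dim\Ext^1(\cW,\cW)\le\dim\Ext^1(E,E)-g.
$$

The space $H^1(X,V\otimes E)$ is nonzero only for $V=V_0$. Near $V_0$, the complex $\Phi(E)$ is a map $A\to\cO$ whose derivative at $V_0$ is the projection of $H^0(X,End(V_0)\otimes K_X)$ onto \eqref{cot}. The image of this map is thus the maximal ideal of $V_0$. Hence $R^1p_*(\cU\otimes p_X^*E)$ is the skyscraper sheaf $k_{V_0}$, and the image of $\cW$ in the fibre of $A$ at $V_0$ is $H^0(X,K_X)\cdot{\rm Id}$.

As in the proof above, restriction to $\cM_\xi\setminus\{V_0\}$ embeds $\Ext^1(\cW,\cW)$ in $\Ext^1(E,E)$. Let $0\to E\to E'\to E\to0$ be an extension whose class $e$ lies in the image. By reflexivity, the corresponding extension of $\cW$ by $\cW$ is $\cW_\xi(E')$. So the connecting map $\cW\to k_{V_0}$ vanishes. This map sends $\alpha\cdot{\rm Id}$ to $\langle\alpha,\tr e\rangle$. Therefore $\tr e=0$ in $H^1(X,\cO_X)$, which proves the claim.
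\end{rem}

\section{The Hecke transformation}\label{hecke}

We first show that Proposition \ref{kernel} can be checked on $\fB_\xi$, and then compute there.

Let $\fS$ be a smooth closed substack of codimension $c$ in a smooth stack of finite type. Let $I$ be its ideal, $N$ its normal bundle, and $\cF$ a vector bundle on the ambient stack. The only nonzero local cohomology sheaf of $\cF$ along $\fS$ lies in degree $c$, and equals $\varinjlim{\mathcal E}xt^c(\cO/I^j,\cF)$. It has an exhaustive increasing filtration with quotients
\begin{equation}\label{graded}
\cF|_{\fS}\otimes\det N\otimes(\Sym^jN^*)^*,\qquad j\ge0.
\end{equation}

We shall show that such bundles have no cohomology by a contraction argument. Put $\mathfrak A=[\mathbb A^1/\Gm]$. We identify quasi-coherent sheaves on $\mathfrak A\times\fS$ with graded $\cO_{\fS}[t]$-modules, where $\deg t=1$.

\begin{lemma}\label{weight}
Let $a:\mathfrak A\times\fS\to\fS$ be a morphism whose restriction to $\{1\}\times\fS$ is isomorphic to the identity. Let $\cG$ be a vector bundle on $\fS$ such that $a^*\cG/t\,a^*\cG$ lies in positive degrees. Then $H^i(\fS,\cG)=0$ for all $i$.
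\end{lemma}

\begin{proof}
By the graded Nakayama lemma, $a^*\cG$ lies in positive degrees. The derived direct image under the projection $\mathfrak A\times\fS\to\fS$ takes a graded module to its part of degree zero. Hence $H^i(\mathfrak A\times\fS,a^*\cG)=0$. The identity of $H^i(\fS,\cG)$ factors through this group.
\end{proof}

Consider the stack of filtered bundles $0=V_0\subset V_1\subset\dots\subset V_m=V$, with $V\in\fB_\xi$, whose quotients $Q_i=V_i/V_{i-1}$ have given ranks and degrees. Let $End'(V)$ be the sheaf of endomorphisms that preserve the filtration. The trace is surjective on $End'(V)$, so this stack is smooth in every characteristic. Its map to $\fB_\xi$ is representable, with relative tangent complex
\begin{equation}\label{tangent}
R\Gamma(X,\,End(V)/End'(V)).
\end{equation}
The bundle $End(V)/End'(V)$ is filtered by the bundles $Q_i^*\otimes Q_j$ with $i<j$.

\begin{propn}\label{unstable}
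Let $T$ be a smooth affine variety with two maps to $X$, and let $\cU_1$, $\cU_2$ be the resulting pullbacks of $\cU$ to $T\times\fB_\xi$. If $\cF=\cO$ or $\cF=\cU_1\otimes\cU_2^*$, then the restriction
$$
R\Gamma(T\times\fB_\xi,\cF)\lra R\Gamma(T\times\fM_\xi,\cF)
$$
is an isomorphism. Moreover, $\fB_\xi\setminus\fM_\xi$ has codimension at least $2$.
\end{propn}

\begin{proof}
List the Harder--Narasimhan types in order of the area under their polygons. This exhibits $\fB_\xi$ as an increasing union of open substacks of finite type. The first is $\fM_\xi$, and each is obtained from the previous one by adding a closed stratum $\fS$. The stratum is the stack of filtered bundles of the given type with semistable quotients \cite{ni}. It is smooth. Since $\Hom(Q_i,Q_j)=0$ for $i<j$, its normal bundle $N$ has fibre $H^1(X,End(V)/End'(V))$ by \eqref{tangent}.

The cohomology of an increasing union of open substacks is the derived inverse limit of their cohomologies. It is therefore enough to show, for each unstable stratum, that the bundles \eqref{graded} on $T\times\fS$ have no cohomology.

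To a filtered bundle $V$ in $\fS$ attach the graded module
$$
\widetilde V=V_1\oplus Vt\oplus Vt^2\oplus\cdots.
$$
Filter it by the submodules $V_1\oplus V_it\oplus V_it^2\oplus\cdots$ for $i\ge1$. The quotients are $Q_1[t]$ and the $tQ_i[t]$ with $i\ge2$. This construction works in families. It defines a morphism $a:\mathfrak A\times\fS\to\fS$ which is the identity at $t=1$, and we extend it by the identity on $T$.

At $t=0$ we obtain $V_1$ in degree $0$ and $V/V_1$ in degree $1$. So at $t=0$ the bundle $a^*\cF$ lies in degrees $\ge-1$, and $a^*N$ lies in degrees $0$ and $1$. The degree $1$ part of the latter is $\Ext^1(V_1,V/V_1)$. If $V_1$ has rank $n_1$ and degree $d_1$, its dimension is
$$
e=n_1(n-n_1)(g-1)+(nd_1-n_1d)\ge2.
$$
Thus at $t=0$ each bundle \eqref{graded} lies in degrees $\ge e-1>0$, and Lemma \ref{weight} applies. The last assertion follows from $\rk N\ge e$.
\end{proof}

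Let $\fP$ be the stack of triples $(y,V,F)$, where $y\in X$, $V\in\fB_\xi$, and $F\supset V$ is a vector bundle with $F/V\cong k_y$. Let $\fB'$ be the stack of pairs $(y,F)$ with $F$ of rank $n$ and $\det F\cong\xi(y)$. There are morphisms over $X$
$$
X\times\fB_\xi\stackrel{f}{\longleftarrow}\fP\stackrel{\gamma}{\lra}\fB'.
$$
Let $\cQ$ be the line bundle on $\fP$ with fibre $F/V$. The map $f$ is the bundle of lines in $V(y)/V$, that is, in $\cU\otimes p_X^*K_X^{-1}$, and $\cQ$ is its tautological subbundle. The map $\gamma$ is the bundle of one-dimensional quotients of $F_y$, and $\cQ$ is its tautological quotient. Both have fibre $\PP^{n-1}$ with $n\ge2$. Hence
\begin{equation}\label{push}
Rf_*\cQ^{-1}=\cU^*\otimes p_X^*K_X,\qquad R\gamma_*\cQ^{-1}=0.
\end{equation}

\begin{lemma}\label{structure}
$R\Gamma(\fB_\xi,\cO)=R\Gamma(\fM_\xi,\cO)=k$.
\end{lemma}

\begin{proof}
The first equality is a case of Proposition \ref{unstable}. The fibre of $\fP$ over $y\in X$ is a projective bundle over both $\fB_\xi$ and $\fB_{\xi(y)}$. So $R\Gamma(\fB_\xi,\cO)\cong R\Gamma(\fB_{\xi(y)},\cO)$, and we may assume that $(n,d)=1$.

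Then $R\Gamma(\fM_\xi,\cO)=R\Gamma(\cM_\xi,\cO)$. The smooth projective variety $\cM_\xi$ is rational over any algebraically closed field \cite{ks,ho1}. The groups $H^i(\cO)$ are birational invariants of smooth projective varieties, in positive characteristic by \cite{cr}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
The first assertion is Lemma \ref{structure}. By Proposition \ref{unstable}, applied to the affine open subsets of $X\times X$, we may prove the second with $\fB_\xi$ in place of $\fM_\xi$.

Let $\cU'$ be the tautological bundle on $X\times\fB'$. Let $\iota:\fP\to X\times\fP$ be the graph of $y$. Tensoring the universal inclusion $V\subset F$ with $\cQ^{-1}$ gives an exact sequence on $X\times\fP$:
$$
0\lra({\rm Id}\times f)^*\cU_1\otimes\cQ^{-1}\lra({\rm Id}\times\gamma)^*\cU'\otimes\cQ^{-1}\lra\iota_*\cO_{\fP}\lra0.
$$
Take derived direct images on $X\times X$. By \eqref{push}, the first term gives $Rq_*(\cU_1\otimes\cU_2^*)\otimes(\cO_X\boxtimes K_X)$ and the second gives zero. Since $Rf_*\cO=\cO$, the third gives $\cO_\Delta$, by Proposition \ref{unstable} and Lemma \ref{structure}. The connecting morphism is the required isomorphism.
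\end{proof}

\section{Proof of Proposition \ref{stable}}\label{strict}

Put $Z=\fM_\xi\setminus\fM_\xi^s$, which we may assume to be nonempty. Let $D\subset\fM_\xi$ be the locus where $H^1(X,V\otimes E_1)$ or $H^1(X,V\otimes E_2)$ is nonzero. It is empty in case (a). The complex $\cH$ is locally a complex of vector bundles in degrees $\ge-1$, and it is a vector bundle away from $D$. We remove $Z$ in stages, without changing $H^0(\cH)$ or $H^1(\cH)$.

The set $Z$ is covered by the images of the stacks of extensions
\begin{equation}\label{extn}
0\lra Q_1\lra V\lra Q_2\lra0,
\end{equation}
where $Q_j$ is semistable of rank $n_j>0$ and slope $d/n$. By \eqref{tangent}, such a stack has dimension
\begin{equation}\label{dim}
\dim\fM_\xi-n_1n_2(g-1).
\end{equation}
It is smooth over the stack of pairs $(Q_1,Q_2)$ with $\det Q_1\otimes\det Q_2\cong\xi$. It is also proper over $\fM_\xi$, being a relative Quot scheme.

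\begin{lemma}\label{meet}
The set $Z\cap D$ has codimension at least $4$.
\end{lemma}

\begin{proof}
By Lemma \ref{bn}, we need only consider case (b) with $r=2$. Then $(n,d)=(n,r)=2$, so $n_1=n_2=n/2$. If $n\ge4$, the result follows from \eqref{dim}.

If $n=2$, then $g\ge3$, and $Q_1$ and $Q_2=\xi\otimes Q_1^{-1}$ are line bundles of degree $g$. For $V$ to lie in $D$, one of the bundles $Q_j\otimes E_i$ must be special. Special line bundles of degree $g$ have codimension $2$ in $\Pic^g(X)$. So $Z\cap D$ has codimension at least $(g-1)+2\ge4$.
\end{proof}

By \eqref{hartogs} we may remove $Z\cap D$. After that, $\cH$ is a vector bundle near the rest of $Z$, so we may remove any closed subset of $Z$ of codimension at least $3$ in $\fM_\xi$. By \eqref{dim}, this finishes the proof when $(n-1)(g-1)\ge3$.

As we are not in the exceptional case, only $(g,n)=(3,2)$ and $(g,n)=(2,3)$ remain. In both cases $n$ divides $d$, and $n_1n_2(g-1)=2$ for every type of extension \eqref{extn}. Let $Z'\subset Z$ be the closed set of bundles which are not simple or have three Jordan--H\"older factors.

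\begin{lemma}\label{strata}
The set $Z'$ has codimension at least $3$. The set $\fS=Z\setminus Z'$ is a smooth closed substack of codimension $2$ in $\fM_\xi\setminus Z'$. Its points are the nonsplit extensions \eqref{extn} of nonisomorphic stable bundles, and its normal space is $\Ext^1(Q_1,Q_2)$.
\end{lemma}

\begin{proof}
Three factors occur only for $n=3$, and then in codimension at least $3$ by \eqref{tangent}. A bundle with two factors fails to be simple exactly when it splits or its factors are isomorphic. Split bundles have codimension at least $2n_1n_2(g-1)=4$. Isomorphic factors occur only when $n=2$ and $Q_1$ is one of the finitely many square roots of $\xi$, hence in codimension at least $2+g$.

A bundle $V\in\fS$ has a unique proper nonzero subbundle $Q_1$ of slope $d/n$, and $\Hom(Q_1,Q_2)=0$. Thus, over $\fM_\xi\setminus Z'$, the map from the disjoint union of the stacks of extensions is proper, injective and unramified. It is therefore a closed immersion, and \eqref{tangent} gives its normal space.
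\end{proof}

We remove $Z'$. It remains to prove that $H^i_{\fS\setminus D}(\cH)=0$ for $i\le2$. For $i\le1$ this is \eqref{hartogs}. For $i=2$ it suffices, by \eqref{graded}, to show that the vector bundles
$$
\cG_j=\cH|_{\fS\setminus D}\otimes\det N\otimes(\Sym^jN^*)^*,\qquad j\ge0,
$$
have no nonzero sections.

Consider the pairs $(Q_1,Q_2)$ for which all four groups $H^1(X,Q_j\otimes E_i)$ vanish. In case (a) every pair has this property. In case (b) we have $\chi(Q_j\otimes E_i)>0$, and each $Q_j$ has rank $1$ or $2$. The pairs of a given type form an irreducible family. Each of the four conditions holds on a nonempty open subset of it: this is classical in rank $1$, and follows from Lemma \ref{bn} in rank $2$. So the extensions of such pairs are dense in $\fS$.

Fix such a pair of nonisomorphic stable bundles. The space $\Ext^1(Q_2,Q_1)$ has dimension $2$. Over the associated projective line there is a universal extension
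$$
0\lra Q_1\boxtimes\cO_{\PP^1}(1)\lra\mathcal V\lra Q_2\boxtimes\cO_{\PP^1}\lra0,
$$
which defines a map $\PP^1\to\fS\setminus D$. The pullback of $N$ is $\cO(-1)^{\oplus2}$. The pullback of $\Phi(E_i)$ is a sum of copies of $\cO(1)$ and $\cO$, so the summands of the pullback of $\cH$ have degree at most $1$. Therefore the summands of the pullback of $\cG_j$ have degree at most $-1-j$.

A section of $\cG_j$ thus vanishes along all these lines. They cover a dense subset of the smooth stack $\fS\setminus D$, so the section is zero. This proves Proposition \ref{stable}, and with it Theorems \ref{higher} and \ref{main}. \hfill$\Box$

\section{The family of deformations}

In this section $(n,d)=1$ and $r\ge2$. We fix a universal bundle $\cU_\xi$ and regard the Picard sheaves as sheaves on the smooth projective variety $\cM_\xi$. Its Picard group is $\mathbb Z$ in every characteristic \cite{ho2}.

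Over $\mathbb C$, the next proposition is proved in \cite{bbgn,bbn3,bbn4}. We adapt the argument by Hecke curves used there.

\begin{propn}\label{slope}
For every $L\in J$, the sheaf $\cW=\cW_\xi(L)$ is slope stable.
\end{propn}

\begin{proof}
Let $\cG\subset\cW$ be a saturated subsheaf of rank $s$, with $0<s<r$. We view both as sheaves on $\fM_\xi$. Let $\fM^\circ\subset\fM_\xi\setminus D(L)$ be the open substack over which $\cG$ is a subbundle. By Lemma \ref{bn} and Proposition \ref{unstable}, its complement in $\fB_\xi$ has codimension at least $2$. Choose $y\in X$ such that, for some $V\in\fM^\circ$, some section in $\cG_V\subset H^0(X,V\otimes L)$ is nonzero at $y$.

The stack of inclusions $V'\subset V$ with $V\in\fB_\xi$ and $V/V'\cong k_y$ is a $\PP^{n-1}$-bundle over both $\fB_\xi$ and $\fB_{\xi(-y)}$. In it, the locus where $V\notin\fM^\circ$ has codimension at least $2$. The conditions
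$$
V\in\fM^\circ,\qquad\cG_V\not\subset H^0(X,V'\otimes L)
$$
define a dense open subset. So a general line $\ell$ in the fibre over a general $V'$ maps into $\fM^\circ$ and meets this open subset.

On $X\times\ell$ we have an exact sequence
\begin{equation}\label{line}
0\lra V'\boxtimes\cO_\ell\lra\cU|_{X\times\ell}\lra k_y\boxtimes\cO_\ell(-1)\lra0.
\end{equation}
It gives an exact sequence
$$
0\to H^0(V'\otimes L)\otimes\cO_\ell\to\cW|_\ell\to\cO_\ell(-1)\to H^1(V'\otimes L)\otimes\cO_\ell\to0.
$$
The last term is a trivial quotient bundle of $\cO_\ell(-1)$, so it vanishes, and $\deg\cW|_\ell=-1$. The map $\cG|_\ell\to\cO_\ell(-1)$ is nonzero and its kernel lies in a trivial bundle. Hence $\deg\cG|_\ell\le-1$.

The line bundle $(\det\cG)^r\otimes(\det\cW)^{-s}$ on $\cM_\xi$ therefore has degree at most $s-r<0$ on $\ell$. So it is a negative power of the ample generator, which means that $\mu(\cG)<\mu(\cW)$.
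\end{proof}

The moduli scheme $\cN$ exists and is projective in every characteristic. Its tangent space at a stable sheaf $\cF$ is $\Ext^1(\cF,\cF)$ \cite{ma,la}. By Corollary \ref{flat} and Proposition \ref{slope}, the family $\widetilde\cW$ defines a morphism
$$
\phi:J\lra\cN,\qquad L\longmapsto\cW_\xi(L).
$$

To define the determinant line bundle, choose a smooth projective curve $i:C\hookrightarrow\cM_\xi$ and a nonzero vector bundle $P$ on $C$ with $\chi(C,Li^*\cW_\xi(\cO_X)\otimes P)=0$. The formula
$$
\lambda_{\cF}=\det R\Gamma(C,Li^*\cF\otimes P)^{-1}
$$
gives a line bundle $\lambda$ on the stable locus of $\cN$. Let $\theta$ be the principal polarisation of $J$.

\begin{thm}\label{component}
The morphism $\phi$ is an isomorphism of $J$ onto a connected component $\cN^0$ of $\cN$. The line bundle $\phi^*\lambda$ is numerically equivalent to $m\theta$, where
$$
m=\chi\bigl(C,\,i^*(\cU_\xi|_{\{x\}\times\cM_\xi})\otimes P\bigr)>0.
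$$
\end{thm}

\begin{proof}
By Theorem \ref{main}, $\phi$ is injective, and it is bijective on tangent spaces. So the map of completed local rings $\widehat\cO_{\cN,\phi(L)}\to\widehat\cO_{J,L}$ is surjective. Its source has embedding dimension $g$ and its target is regular of dimension $g$, so it is an isomorphism. Thus $\phi$ is \'etale and injective, hence an open immersion. Its image is closed and connected because $J$ is complete and connected.

By Lemma \ref{bn}, the sheaf $\widetilde\cW$ agrees with the derived direct image of $\mathcal L\otimes\cU_\xi$ outside codimension $3$ in $J\times\cM_\xi$. Their Chern characters therefore agree in degrees at most $2$. By Grothendieck--Riemann--Roch for $J\times C\to J$, only these degrees enter $c_1(\phi^*\lambda)$. So we may compute with the derived direct image. Pushing forward first along $C$, we obtain
$$
\phi^*\lambda\equiv\det Rp_{J*}(\mathcal L\otimes p_X^*v)^{-1},\qquad v=Rp_{X*}(\cU_\xi|_{X\times C}\otimes p_C^*P).
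$$
The right-hand side of the first formula is additive in $v$. It is numerically trivial if $v$ is a skyscraper sheaf, and has class $\theta$ if $v$ is a line bundle of degree $g-1$. Hence $\phi^*\lambda\equiv(\rk v)\theta=m\theta$.

By the choice of $P$, the number $m$ is a positive multiple of the degree on $C$ of the line bundle
$$
(\det\cU_\xi|_{\{x\}\times\cM_\xi})^r\otimes(\det\cW_\xi(L))^{-n}.
$$
This line bundle does not depend on $x$. Taking $x\ne y$ in \eqref{line}, we see that it has degree $n$ on $\ell$. It is therefore ample, and $m>0$.
\end{proof}

The Torelli theorem of \cite{bbn1} extends accordingly.

\begin{coro}
In every characteristic, if $(n,d)=1$ and $d\ge n(g-1)+2$, then the variety $\cN^0$ together with the numerical class of $\lambda$ determines the curve $X$.
\end{coro}

\begin{proof}
The class $\theta$ is the primitive integral class on the ray spanned by $\phi^*\lambda$. So the data determine the principally polarised variety $(J,\theta)$, and the classical Torelli theorem applies.
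\end{proof}

\end{document}
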